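# Exact averages of twisted central L-values at every level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martin computed exactly the average of $L(\frac12,\pi\times\chi)$ over both Hilbert eigenforms $\pi$ and class characters $\chi$ of a CM field. His theorem requires weight 2, a base field of class number one, and restricted levels. We give a finite elementary formula for each $\chi$ separately, for every totally real field, CM extension, even weight and level. We deduce a larger stable range, stable double averages, and an asymptotic formula with a nonvanishing theorem for newforms of every level.

## 1. Results

Let $F$ be totally real of degree $d$, with integers $\mathfrak o$. Let $K/F$ be a CM extension with character $\eta$, discriminant $\mathfrak D$ and different $\mathfrak d$. We put $\eta(\mathfrak p)=0$ for $\mathfrak p\mid\mathfrak D$. We write $|\mathfrak a|$ for the absolute norm, $q=|\mathfrak p|$, and $\mathrm{nr}$ for the norm from $K$ or from a quaternion algebra to $F$. The symbol $[P]$ is $1$ if $P$ holds and $0$ otherwise.

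All $L$-functions have centre $\frac12$ and no archimedean factors. A superscript removes Euler factors. We write $L(s,\pi\times\chi)=L(s,\pi_K\otimes\chi)$.

### 1.1 Previous results

* Michel and Ramakrishnan [MR] found a finite formula for the average over newforms of prime level $N$ inert in $K$, for $F=\mathbb Q$. It collapses to its main terms in the *stable range* $N>|\mathfrak D|$.
* Feigon and Whitehouse [FW] treated all $F$ and all even weights, for squarefree levels $\mathfrak N$ whose primes are all inert. For $\chi$ of conductor $\mathfrak c$, their stable range is $|\mathfrak N|>|\mathfrak D||\mathfrak c|^{2h_F}$. A variant with joint ramification is in [FMP].
* Nelson [N1] allows general levels over $\mathbb Q$ in weight $\ge4$, but sums over a basis of all cusp forms. Pi [Pi] prescribes supercuspidal components of conductor $\mathfrak p^2$ or $\mathfrak p^3$, with $\chi$ adapted to them.
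* Martin [Ma, Theorems 1.3 and 5.5] computes the double average over $\pi$ and $\chi$ in parallel weight 2 when $h_F=1$. Inert primes of the level must have odd exponent, ramified primes exponent at most 2, and split primes exponent 1. There is also a parity condition. The answer involves Brandt matrices and the map from $\mathrm{Cl}(K)$ to a quaternionic class set. He obtains closed single averages over $\mathbb Q$ when the level is prime to $\mathfrak D$ and the product of its distinct inert primes exceeds $|\mathfrak D|$.
* Sugiyama and Tsuzuki [ST] give an asymptotic formula over newforms of non-squarefree level. They take $\chi=1$, fixed $K$, weights $\ge6$, and all primes of the level inert.

### 1.2 The average

Fix even weights $k_v\ge2$ for $v\mid\infty$, and put
$$\kappa=\prod_v(k_v-1),\qquad V=2^{1-d}|\zeta_F(-1)|,\qquad H=\frac{h_K}{h_F[\mathcal O_K^\times:\mathfrak o^\times]}.$$
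A *class character* is a character of $C=\mathrm{Cl}(K)/\mathrm{im}\,\mathrm{Cl}(F)$. Put $r_\chi(\mathfrak m)=\sum_{\mathrm{nr}\,\mathfrak a=\mathfrak m}\chi(\mathfrak a)$, summed over integral ideals of $K$.

Let $\mathfrak N$ be **any** nonzero ideal of $\mathfrak o$. Let $\mathfrak M$ be the product of the non-inert primes that divide $\mathfrak N$ exactly once. Let $\mathcal F(\mathfrak N)$ be the set of holomorphic cuspidal representations of $\mathrm{PGL}_2(\mathbb A_F)$ of weight $(k_v)$ and conductor $\mathfrak N/\mathfrak l$ for some $\mathfrak l\mid\mathfrak M$. If $\mathfrak M=\mathfrak o$, this is exactly the set of newforms of level $\mathfrak N$.

Write $L(s,\pi)=\sum\lambda_\pi(\mathfrak m)|\mathfrak m|^{-s}$ and $b_\mathfrak p=\lambda_\pi(\mathfrak p)\sqrt q/(q+1)$. Define
$$A_\mathfrak N(\pi,\chi)=\frac{\zeta_F^{\mathfrak N}(2)\,L^{\mathfrak N}(\frac12,\pi\times\chi)}{L^{\mathfrak N}(1,\pi,\mathrm{Ad})}\prod_{\mathfrak p\mid\mathfrak M\ \mathrm{split}}\Lambda_\mathfrak p,$$
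$$\Lambda_\mathfrak p=(1-q^{-2})L_\mathfrak p(\tfrac12,\pi\times\chi)\cdot\begin{cases}1&\pi_\mathfrak p\text{ ramified},\\2-b_\mathfrak p r_\chi(\mathfrak p)&\pi_\mathfrak p\text{ unramified}.\end{cases}$$
We study
$$S_\chi(\mathfrak N,\mathfrak m)=\sum_{\pi\in\mathcal F(\mathfrak N)}\lambda_\pi(\mathfrak m)A_\mathfrak N(\pi,\chi).$$
Throughout, $\mathfrak m$ is a nonzero integral ideal such that any prime dividing both $\mathfrak m$ and $\mathfrak N$ is inert and divides $\mathfrak N$ exactly once.

### 1.3 The terms of the formula

**Main term.** Define multiplicative functions $\alpha,\beta$ by
$$\alpha(\mathfrak p)=q+\eta(\mathfrak p),\qquad\alpha(\mathfrak p^2)=q^2-q-1,\qquad\alpha(\mathfrak p^n)=q^{n-3}(q-1)(q^2-1)\quad(n\ge3),$$
$$\beta(\mathfrak p^n)=\eta(\mathfrak p)^n\alpha(\mathfrak p^n)\quad(\mathfrak p\nmid\mathfrak D),\qquad\beta(\mathfrak p^n)=[n=1]-[n=2]\quad(\mathfrak p\mid\mathfrak D,\ n\geq1).$$
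Put $M(\mathfrak N)=\alpha(\mathfrak N)+(-1)^d\beta(\mathfrak N)$.

**Local weights.** Let $\theta\in F^\times$ be totally positive, $\mathfrak e\ne0$ an integral ideal of $F$, and $\mathfrak a$ an integral ideal of $K$, possibly zero. At a prime $\mathfrak p$ put
$$n=\operatorname{ord}_\mathfrak p\mathfrak N,\qquad e=\operatorname{ord}_\mathfrak p\mathfrak e,\qquad w=\eta_\mathfrak p(-\theta).$$
Let $\rho$ be the number of primes above $\mathfrak p$ that divide $\mathfrak a$. Define $\nu_i=0$ for $i<0$, and otherwise:

* for $\mathfrak p\nmid\mathfrak D$: $\nu_0=1$ and $\nu_i=q^{i-1}(q+\eta(\mathfrak p))$ for $i\ge1$;
* for $\mathfrak p\mid\mathfrak D$: $\nu_0=0$, $\nu_1=q+w$ and $\nu_i=q^{i-2}(q^2-1)$ for $i\ge2$.

Put $u_i=\nu_i\max(e-i+1,0)$ if $\mathfrak p$ splits, and $u_i=\nu_i[e\ge i]$ otherwise. Define $\Phi(\theta,\mathfrak e,\mathfrak a)=\prod_\mathfrak p\Phi_\mathfrak p$ by the following table.

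| $\mathfrak p$ | $\Phi_\mathfrak p$ |
|---|---|
| inert | $[w=(-1)^n]\,(u_n-u_{n-2})$ |
| ramified, $n=0$ | $[w=1]\min(e+1,2)$ |
| ramified, $n\ge1$ | $u_n-u_{n-1}$ |
| split, $n\le1$ | $u_n$ |
| split, $n=2$ | $u_2+\big((e+1)(q+1-q\rho)-2q^2e\big)/(q-1)$ |
| split, $n\ge3$ | $u_n-2u_{n-1}+u_{n-2}$ |

**The remaining terms.** With $P_i$ the Legendre polynomials, put
$$\mathrm{Reg}_\chi=\frac2H\sum_{\substack{\xi\in(\mathfrak m\mathfrak D)^{-1}\\0<\xi_v<1\ \forall v\mid\infty}}\ \prod_{v\mid\infty}P_{k_v/2-1}(1-2\xi_v)\sum_{\substack{\mathfrak a\subset\mathcal O_K\\ \mathrm{nr}\,\mathfrak a=(1-\xi)\mathfrak m\mathfrak D}}\chi(\mathfrak a)\,\Phi\big(\xi(1-\xi),\xi\mathfrak m\mathfrak D,\mathfrak a\big),$$
$$\mathrm{Sing}_\chi=[\chi^2=1]\,2^{1-\#\{\mathfrak p\mid\mathfrak D\}}\prod_{v\mid\infty}(-1)^{k_v/2-1}\sum_\theta\chi(\mathfrak s_\theta)\,\Phi(\theta,\mathfrak m\mathfrak D,0),$$
$$\mathrm{Eis}_\chi=[\kappa=1]\,\big(1+(-1)^d\eta(\mathfrak N)\big)\frac HV\sum_{\substack{\mathfrak b\mid\mathfrak m\\(\mathfrak b,\mathfrak N)=1}}|\mathfrak b|\ \sum_\mu\mu(\mathfrak m).$$

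In $\mathrm{Sing}_\chi$, $\theta$ runs over the totally positive classes modulo $\mathrm{nr}\,K^\times$ for which some fractional ideal $\mathfrak s_\theta$ has norm $\theta^{-1}\mathfrak m$. At most $2^{\#\{\mathfrak p\mid\mathfrak N\}}$ terms are nonzero.

In $\mathrm{Eis}_\chi$, $\mu$ runs over the Hecke characters of $F$ that are unramified at primes not dividing $\mathfrak N$ and satisfy
$$\mu^2=1,\qquad\mu\circ\mathrm{nr}=\chi,\qquad\operatorname{ord}_\mathfrak p\mathfrak N=\max(1,2c(\mu_\mathfrak p))\quad\text{for all }\mathfrak p\mid\mathfrak N.$$
Here $c(\cdot)$ is the conductor exponent. There are at most two such $\mu$.

### 1.4 The theorems

**Theorem 1 (exact formula).** For every $F$, $K$, $(k_v)$, $\mathfrak N$ and every class character $\chi$,
$$S_\chi(\mathfrak N,\mathfrak m)=\frac{V\kappa\,L^{\mathfrak N}(1,\eta)}{|\mathfrak m|^{1/2}}\Big(M(\mathfrak N)r_\chi(\mathfrak m)+\mathrm{Reg}_\chi+\mathrm{Sing}_\chi-\mathrm{Eis}_\chi\Big).$$

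Let $\mathfrak N^\flat$ be obtained from $\mathfrak N$ by lowering each exponent $n\ge2$ to $n-2$ if $\mathfrak p\nmid\mathfrak D$, and to $n-1$ if $\mathfrak p\mid\mathfrak D$.

**Theorem 2 (stable range).** Let $\chi$ be any character of $\mathbb A_K^\times/K^\times\mathbb A_F^\times$ with $\chi_v(z)=(z/\bar z)^{\ell_v}$ and $|\ell_v|<k_v/2$ for $v\mid\infty$. Let $\mathfrak c$ be the largest ideal with $\chi$ trivial on $(\hat{\mathfrak o}+\mathfrak c\hat{\mathcal O}_K)^\times$, and assume $(\mathfrak c,\mathfrak m\mathfrak N)=1$. If $|\mathfrak N^\flat|>|\mathfrak m\mathfrak D\mathfrak c^2|$, then
$$S_\chi(\mathfrak N,\mathfrak m)=\frac{V\kappa\,L^{\mathfrak N\mathfrak c}(1,\eta)}{|\mathfrak m|^{1/2}}\Big(M(\mathfrak N)r_\chi(\mathfrak m)-\mathrm{Eis}_\chi\Big).$$

For example, let $F=\mathbb Q$, let $K$ have discriminant $D$, and let $\chi$ be a class character. Suppose that $p^3\mid N$ for all $p\mid N$, that $(m,N)=1$, and that $N^\flat>m|D|$. If $k=2$, exclude $N=16,64$. Expressing $L^N(1,f,\mathrm{Ad})$ through the Petersson norm gives
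$$\frac{\Gamma(k-1)}{(4\pi)^{k-1}}\sum_{f\text{ new of level }N}\frac{\lambda_f(m)L^N(\frac12,f\times\chi)}{(f,f)}=(1-\eta(N))\frac{\varphi(N)}NL^N(1,\eta)\frac{r_\chi(m)}{\sqrt m}.$$
For $N=p^{2r+1}$ with $p$ inert, $k=2$ and $m=1$, Martin's condition is $p>|D|$. Ours is $p^{2r-1}>|D|$.

Next let $\mathcal E(\mathfrak m)$ be the set of pairs
$$(E,\Delta)=\big(F(\sqrt{a^2-4a'}),\ (a^2-4a')\mathfrak b^{-2}\big),$$
where $\mathfrak b$ is a fractional ideal, $a\in\mathfrak b$, $a'\mathfrak o=\mathfrak m\mathfrak b^2$, and $a^2-4a'$ is totally negative. This set is independent of $K$. It is finite: after scaling, $\mathfrak b$ and $a'$ lie in finite sets, and then $a$ is bounded. Over $\mathbb Q$ it corresponds to the negative discriminants $a^2-4m$.

**Theorem 3 (stable double average).** Suppose that for each $(E,\Delta)\in\mathcal E(\mathfrak m)$ there is a prime $\mathfrak p\nmid\Delta$ with $\eta_{E/F}(\mathfrak p)\ne\eta(\mathfrak p)$, such that either $\mathfrak p^3\mid\mathfrak N$, or $\mathfrak p\,\|\,\mathfrak N$ and $\mathfrak p\nmid\mathfrak D$. Then, whatever the size of $\mathfrak D$,
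$$\sum_{\chi\in\widehat C}S_\chi(\mathfrak N,\mathfrak m)=\frac{V\kappa\,L^{\mathfrak N}(1,\eta)}{|\mathfrak m|^{1/2}}\sum_{\chi\in\widehat C}\Big(M(\mathfrak N)r_\chi(\mathfrak m)-\mathrm{Eis}_\chi\Big).$$

For $F=\mathbb Q$ and $m=1$, the hypothesis holds, for instance, if $p^3\mid N$ for some $p\ge5$ dividing $D$. Without any hypothesis, summing Theorem 1 over $\chi$ still gives an elementary double average.

Finally we remove the oldforms at $\mathfrak M$. Let $S^{\rm new}_\chi(\mathfrak N)$ be the sum of $A_\mathfrak N(\pi,\chi)$ over $\pi$ of conductor exactly $\mathfrak N$. Define $M^*(\mathfrak N)$ like $M(\mathfrak N)$, but for $\mathfrak p\mid\mathfrak M$ replace $\alpha(\mathfrak p),\beta(\mathfrak p)$ by
$$\alpha^*=q-1,\quad\beta^*=0\quad(\mathfrak p\text{ ramified}),\qquad\alpha^*=\beta^*=\frac{(q-1)(1-q^{-4})}{(1+q^{-2})^2-r_\chi(\mathfrak p)^2q^{-2}}\quad(\mathfrak p\text{ split}).$$

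**Theorem 4 (newforms of every level).** Let $\chi$ be a class character and put $X=|\mathfrak D|^{1/2}+|\gcd(\mathfrak N,\mathfrak D)|$. Then
$$S^{\rm new}_\chi(\mathfrak N)=V\kappa L^{\mathfrak N}(1,\eta)M^*(\mathfrak N)+O_{F,\varepsilon}\big(\kappa X|\mathfrak N\mathfrak D|^\varepsilon\big).$$
If $M^*(\mathfrak N)=0$, then $L(\frac12,\pi\times\chi)=0$ for every newform of level $\mathfrak N$ and weight $(k_v)$. Otherwise one of these values is nonzero as soon as $|\mathfrak N|\ge C_{F,\varepsilon}X^{1+\varepsilon}$. The constant $C_{F,\varepsilon}$ is ineffective.

**What is new.** Theorem 1 removes Martin's hypotheses on the weight, the class number, the level and $K$. It needs no average over $\chi$, and no quaternionic data appear in the answer. Theorems 2 and 3 extend his stable formulas to this generality, with a larger stable range. Theorem 4 allows split and ramified primes in the level, and is uniform in $K$, $\chi$ and the weight.

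There are two limitations. When $\mathfrak M\ne\mathfrak o$, our exact formula for newforms alone is a convergent series, (6.2), and not a finite sum. Also, we do not treat $\chi$ ramified at primes dividing $\mathfrak N$.

**Method.** We use Jacquet's relative trace formula, as in [FW]. We sum it over all definite quaternion algebras containing $K$, with test functions that give the same weight to every distinguished local representation of the required conductor.

## 2. Setup and quoted results

For totally positive $\theta$ modulo $\mathrm{nr}\,K^\times$, let $B=K\oplus Kj$ with $j^2=-\theta$ and $jx=\bar xj$. These are the totally definite quaternion algebras containing $K$. The algebra $B$ splits at $\mathfrak p$ exactly when $w_\mathfrak p=\eta_\mathfrak p(-\theta)$ is $1$. By class field theory, the classes $\theta$ correspond bijectively to the sign vectors $(w_\mathfrak p)$ that are trivial at split primes and at almost all primes, and satisfy
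$$\prod_\mathfrak pw_\mathfrak p=(-1)^d.\tag{2.1}$$

Put $G=B^\times/F^\times$ and $T=K^\times/F^\times$, as algebraic groups. Let $T^0_\mathfrak p$ be the image of $\mathcal O_{K,\mathfrak p}^\times$. Give volume 1 to each $T^0_\mathfrak p$, and to $T_v$ and $G_v$ for $v\mid\infty$. Give the image in $G_\mathfrak p$ of the units of a maximal order volume $1$ if $w_\mathfrak p=1$, and $1/(q-1)$ if $w_\mathfrak p=-1$.

Then $[T]=T(F)\backslash T(\mathbb A_F)$ has volume $H$. By Eichler's mass formula, $G(F)\backslash G(\mathbb A_F)$ has volume $V$ for every $B$. The class number formula gives $H\asymp_F|\mathfrak D|^{1/2}L(1,\eta)$.

We use the same letter for a representation and its Jacquet–Langlands transfer. Put
$$\mathcal P(\varphi)=\int_{[T]}\varphi(t)\chi^{-1}(t)\,dt,\qquad I_v(\varphi,\varphi')=\int_{T_v}\langle\pi_v(t)\varphi,\varphi'\rangle\chi_v^{-1}(t)\,dt.$$
We use the following published results.

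**(TS)** (Tunnell [T], Saito [Sa].) At each place, exactly one quaternion algebra containing $K_v$ carries a transfer of $\pi_v$ with a nonzero $\chi_v$-equivariant functional. We call this transfer *distinguished*. The functional is unique up to scalars. The algebra is split if $K_v$ is split or $\pi_v$ is unramified. If the root number of $\pi\times\chi$ is $+1$, in particular if $L(\frac12,\pi\times\chi)\ne0$, these local algebras are the completions of a global algebra. It is totally definite, because $|\ell_v|<k_v/2$.

**(W)** (Waldspurger [W]; see also [CST, §2].) For pure tensors and a sufficiently large finite set of places $\Sigma$,
$$\mathcal P(\varphi)\overline{\mathcal P(\varphi')}=\frac H{2V}\cdot\frac{\zeta_F^\Sigma(2)L^\Sigma(\frac12,\pi\times\chi)}{L^\Sigma(1,\eta)L^\Sigma(1,\pi,\mathrm{Ad})}\prod_{v\in\Sigma}I_v(\varphi_v,\varphi'_v).$$
Here the local inner products multiply to the $L^2$ product. For Tamagawa measures the constant is $\frac12$; rescaling both volumes from $2$ to $H$ and $V$ gives $H/2V$.

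If $\pi_\mathfrak p$ and $\chi_\mathfrak p$ are unramified, and $\varphi$ is a unit vector fixed by the units of a maximal order containing $\mathcal O_{K,\mathfrak p}$, then $I_\mathfrak p(\varphi,\varphi)$ equals
$$U_\mathfrak p:=\frac{\zeta_\mathfrak p(2)L_\mathfrak p(\frac12,\pi\times\chi)}{L_\mathfrak p(1,\eta)L_\mathfrak p(1,\pi,\mathrm{Ad})}=\begin{cases}(1-q^{-2})(1-b_\mathfrak p^2)L_\mathfrak p(\frac12,\pi\times\chi)&\text{split},\\1&\text{inert},\\1+b_\mathfrak pr_\chi(\mathfrak p)&\text{ramified}.\end{cases}\tag{2.2}$$
The number $b_\mathfrak p\in(-1,1)$ is the value of the spherical function at distance one on the tree. The forms $I_v$ are positive semidefinite, and nonzero on distinguished representations. Hence $L^{\mathfrak N}(\frac12,\pi\times\chi)\ge0$.

**(G)** (Gross [G, §6]; in this generality [CST, §3, especially Proposition 3.8].) Let $K_\mathfrak p$ be a field, $\chi_\mathfrak p$ unramified, and $\pi_\mathfrak p$ a distinguished representation of $G_\mathfrak p$ with conductor exponent $c\ge1$. Then $B_\mathfrak p$ has an order of reduced discriminant $\mathfrak p^c$ containing $\mathcal O_{K,\mathfrak p}$, and its units fix the $\chi_\mathfrak p$-eigenline of $T_\mathfrak p$.

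**(R)** (Blasius [B].) We have $|\lambda_\pi(\mathfrak n)|\le\tau(\mathfrak n)$, the number of divisors of $\mathfrak n$. This is used only for Theorem 4.

## 3. Local test functions

In this section all objects are local at $\mathfrak p$, and $\pi$ is a local component of a cuspidal representation. Put $n=\operatorname{ord}\mathfrak N$ and $a=\operatorname{ord}\mathfrak m$. Until §3.5, $\chi$ is unramified.

For a test function $f$ put
$$J_\pi(f)=\sum_\varphi I(\pi(f)\varphi,\varphi),$$
summed over an orthonormal basis. This vanishes unless $\pi$ is distinguished.

Write $\mathcal O_K=\mathfrak o[\omega]$. For $g=x+yj$ we have $\omega g-g\omega=(\omega-\bar\omega)yj$. Define
$$e(g)=\operatorname{ord}\mathrm{nr}(\omega g-g\omega)=\operatorname{ord}(\mathfrak D\,\theta\,\mathrm{nr}\,y).\tag{3.1}$$

### 3.1 Nonsplit primes

Let $K$ be a field, with uniformizer $\varpi_K$. Exactly one maximal order of $B$ contains $\mathcal O_K$, unless $B$ is split and $K$ is ramified. In that *exceptional case* there are two. They are swapped by $\varpi_K$ and meet in an Eichler order of level $\mathfrak p$. In every case, let $\mathfrak A$ be the intersection of these maximal orders. It is normalized by $K^\times$.

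For a maximal order $\mathcal O\supset\mathcal O_K$, the quotient $\mathcal O/\mathcal O_K$ is a free left $\mathcal O_K$-module of rank one. So the intermediate $\mathcal O_K$-lattices form a chain. It follows that the orders containing $\mathcal O_K$ are the orders $\mathcal O_K+\varpi_K^r\mathfrak A$ for $r\ge0$, together with the two maximal orders in the exceptional case.

Write $R_i$ for the order $\mathcal O_K+\varpi_K^r\mathfrak A$ of reduced discriminant $\mathfrak p^i$. If $K$ is inert, $i$ runs over the integers $i\ge0$ with $(-1)^i=w$. If $K$ is ramified, $i$ runs over all $i\ge1$. Each $R_i$ is normalized by $T$.

The image of $R_i^\times$ has volume $1/\nu_i$. Indeed, for $r\ge1$ the index $[\mathfrak A^\times:R_i^\times]$ is
* $q^{2r}(1-q^{-1})$ if $K$ is inert and $w=1$;
* $q^{2r}$ if $K$ is inert and $w=-1$;
* $q^r(1-w/q)$ if $K$ is ramified.

**Lemma 3.1.** Let $g=x+yj$ have integral norm. Then $e(g)\ge0$ if and only if $x\in\mathfrak d^{-1}$, and $g\in R_i$ if and only if $e(g)\ge i$. In the exceptional case, $g$ lies in none, one or both of the two maximal orders according as $e(g)<0$, $e(g)=0$ or $e(g)>0$.

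*Proof.* The first claim follows from $\mathrm{nr}\,g=\mathrm{nr}\,x+\theta\,\mathrm{nr}\,y$. For the rest we may assume $y\ne0$. If $g$ lies in an order containing $\mathcal O_K$, then $\operatorname{tr}(\mathcal O_Kg)\subset\mathfrak o$, so $x\in\mathfrak d^{-1}$.

Conversely, let $x\in\mathfrak d^{-1}$. The characteristic equation of $g$ and the identity
$$g\omega+\omega g=\operatorname{tr}(g)\omega+\operatorname{tr}(\omega)g-\operatorname{tr}(g\bar\omega)$$
show that $\mathcal O_K+\mathcal O_Kg$ is an order. An order with basis $1,\omega,g,\omega g$ has reduced discriminant $\mathrm{nr}(\omega g-g\omega)\mathfrak o=\mathfrak p^{e(g)}$. Now use the list of orders above. ∎

**Lemma 3.2.** Let $\varphi\ne0$ be a $\chi$-eigenvector of $T$ in $\pi$. Then $R_i^\times$ fixes $\varphi$ if and only if $c(\pi)\le i$. If $K$ is inert, then $(-1)^{c(\pi)}=w$.

*Proof.* For $c(\pi)\ge1$, the parity and the "if" part follow from (G). For $c(\pi)=0$, the algebra is split, and the $\chi$-projection of the spherical vector is nonzero by (2.2). It is fixed by $\mathfrak A^\times$, because $T$ normalizes $\mathfrak A$. It is proportional to $\varphi$ by (TS).

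Conversely, suppose that $R_i^\times$ fixes $\varphi$. For $i\le1$, the order is maximal or Eichler of level $\mathfrak p$, and $c(\pi)\le i$ is immediate. Let $i\ge2$.

If $B$ is a division algebra, $R_i^\times$ contains the normal subgroup $1+\operatorname{rad}(\mathfrak A)^{i-1}$. So $\pi$ is trivial on this subgroup, which is the standard criterion for $c(\pi)\le i$.

If $B$ is split, $R_i^\times$ contains $1+\mathfrak p^{i/2}\mathfrak A$ in the inert case and $1+\operatorname{rad}(\mathfrak A)^{i-1}$ in the ramified case. Either group contains a conjugate of
$$\begin{pmatrix}1+\mathfrak p^r&\mathfrak o\\\mathfrak p^i&1+\mathfrak p^r\end{pmatrix},\qquad r=\lfloor i/2\rfloor.$$
Decompose the fixed space of this group under $\operatorname{diag}(\mathfrak o^\times,1)$. This yields a character $\mu$ with $c(\mu)\le r$ and $c(\pi\otimes\mu)\le i$. The usual bound for conductors of twists gives
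$$c(\pi)\le\max\{c(\pi\otimes\mu),\ c(\mu^2)+c(\mu),\ 2c(\mu)\}\le i.\qquad∎$$

Let $\delta_i$ be $\nu_i$ times the characteristic function of the image of $R_i^\times$, with $\delta_i=0$ when $\nu_i=0$. The projection $\pi(\delta_i)$ commutes with $T$, so it acts on the eigenline by $0$ or $1$. Thus for distinguished $\pi$ and each order $R_i$,
$$J_\pi(\delta_i)=\operatorname{vol}(T)\,[c(\pi)\le i].\tag{3.2}$$
Here $\operatorname{vol}(T)$ is $1$ for inert $K$ and $2$ for ramified $K$.

### 3.2 Split primes

Let $K$ be the diagonal algebra in $B=M_2(F)$. Put $R_i=\left(\begin{smallmatrix}\mathfrak o&\mathfrak o\\\mathfrak p^i&\mathfrak o\end{smallmatrix}\right)$ and define $\delta_i$ as before.

**Lemma 3.3.** For $i\ge2$ we have $J_\pi(\delta_i-\delta_{i-1})=[c(\pi)\le i]$. Also $J_\pi(\delta_1)=[c(\pi)\le1]\,\Lambda_\mathfrak p$.

*Proof.* Use the Kirillov model with inner product $\int\varphi\overline{\varphi'}\,d^\times y$. Identify a $T^0$-fixed vector $\varphi$ with the function $\hat\varphi(Y)=\sum_r\varphi(\varpi^r)Y^r$ on the unit circle. This is an isometry into $L^2$ of the circle. Moreover $I(\varphi,\varphi')=\hat\varphi(z)\overline{\hat\varphi'(z)}$, where $z=\chi^{-1}(\operatorname{diag}(\varpi,1))$ and $z+\bar z=r_\chi(\mathfrak p)$.

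Put $c=c(\pi)$. The newvector is $1/Q(Y)$, where $Q(q^{-s})^{-1}=L(s+\frac12,\pi)$. The polynomial $Q$ is real, has degree $\max(2-c,0)$, and has no zero in $|Y|\le1$. By newform theory, the $R_i^\times$-fixed space has basis $Y^r/Q$ for $0\le r\le i-c$.

Let $i\ge\max(2,c)$. Then the function $Y^{i-c}Q(1/Y)/Q(Y)$ belongs to this space and has modulus one on the circle. It is orthogonal to $Y^r/Q$ for $r<i-c$, because $Y^{r-i+c}/Q(1/Y)$ contains only negative powers of $Y$. So it is a unit vector spanning the image of $\pi(\delta_i-\delta_{i-1})$, and it contributes $1$. For $i<c$, both projections vanish. This proves the first claim.

Note that $|Q(z)|^{-2}=L_\mathfrak p(\frac12,\pi\times\chi)$. If $c=1$, then $Q=1\pm Y/q$ and $\|1/Q\|^{-2}=1-q^{-2}$, which gives $\Lambda_\mathfrak p$. If $c=0$, the vectors $1/Q$ and $Y/Q$ have Gram matrix $\|1/Q\|^2\left(\begin{smallmatrix}1&b_\mathfrak p\\b_\mathfrak p&1\end{smallmatrix}\right)$. Inverting it gives
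$$J_\pi(\delta_1)=U_\mathfrak p\,\frac{2-b_\mathfrak pr_\chi(\mathfrak p)}{1-b_\mathfrak p^2}=\Lambda_\mathfrak p.\qquad∎\tag{3.3}$$

Thus $\delta_n-2\delta_{n-1}+\delta_{n-2}$ isolates conductor exponent $n$ when $n\ge3$. This is a toric analogue of Nelson's newform projector [N2]. Similar orthogonal bases of oldvectors appear in [ST].

Exponent 2 needs a different function. Let $f^{(2)}$ be supported on $\mathrm{PGL}_2(\mathfrak o)$ and given there by
$$f^{(2)}(g)=q(q+1)z_{12}z_{21}-\frac{q^2(z_{12}+z_{21})}{q-1}+\frac{q+1-q(z_{11}+z_{22})}{q-1},\qquad z_{rs}=[g_{rs}\in\mathfrak p].$$
In particular $f^{(2)}(1)=q^2-q-1$.

**Lemma 3.4.** We have $J_\pi(f^{(2)})=[c(\pi)=2]$ and $\int_Gf^{(2)}=0$.

*Proof.* Work on $\mathrm{PGL}_2(\mathbb F_q)$ with total mass one. Let $\delta_A=q(q+1)z_{12}z_{21}$ be the idempotent of the diagonal torus $A$. The central idempotents of the trivial and Steinberg representations are $1$ and $q(\mathrm{Fix}-1)$, where $\mathrm{Fix}(g)$ counts fixed points on $\mathbb P^1(\mathbb F_q)$.

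Exactly $q-3+\sum z_{rs}$ points of $\mathbb F_q^\times$ are sent by $g$ into $\mathbb F_q^\times$. So the average of $\mathrm{Fix}$ over $Ag$ is
$$z_{12}+z_{21}+\frac{q-3+\sum z_{rs}}{q-1}.$$
It follows that $f^{(2)}$ is $\delta_A$ with its trivial and Steinberg components removed. In particular its integral is zero.

The preimage of $A$ is a $T$-conjugate of the image of $R_2^\times$. If $c(\pi)\ge3$, it has no fixed vectors. If $c(\pi)\le1$, its fixed space is spanned by translates of the newvector, each fixed by the upper or the lower Iwahori subgroup. Such vectors lie in the sum of the trivial and Steinberg components, so $\pi(f^{(2)})=0$. If $c(\pi)=2$, there are no Iwahori-fixed vectors, so these components are absent. Then $J_\pi(f^{(2)})=J_\pi(\delta_A)=J_\pi(\delta_2)=1$. ∎

### 3.3 The choice of test function

For $n=0$, put $f=0$ if $w=-1$. If $w=1$, choose a maximal order containing $\mathcal O_K$, equal to $\mathcal O_K\oplus\mathcal O_Kj$ at almost all primes. Let $f$ be the characteristic function of the image of its elements with $\operatorname{ord}\mathrm{nr}\,g=a$. This is the usual Hecke operator, so
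$$J_\pi(f)=[c(\pi)=0]\,q^{a/2}\lambda_\pi(\mathfrak p^a)U_\mathfrak p.$$

For $n\ge1$ choose $f$ as follows. The last column, for distinguished $\pi$, follows from (3.2) and Lemmas 3.2–3.4.

| $\mathfrak p$ | $f$ | $J_\pi(f)$ |
|---|---|---|
| inert | $[w=(-1)^n]\,(\delta_n-\delta_{n-2})$ | $[c(\pi)=n]$ |
| ramified, $n=1$ | $\frac12\delta_1$ | $[c(\pi)\le1]$ |
| ramified, $n\ge2$ | $\frac12(\delta_n-\delta_{n-1})$ | $[c(\pi)=n]$ |
| split, $n=1$ | $\delta_1$ | $[c(\pi)\le1]\,\Lambda_\mathfrak p$ |
| split, $n=2$ | $f^{(2)}$ | $[c(\pi)=2]$ |
| split, $n\ge3$ | $\delta_n-2\delta_{n-1}+\delta_{n-2}$ | $[c(\pi)=n]$ |

Let $m^w_\mathfrak p$ be the value at $1$ of the function in the table, with $m_\mathfrak p^-=0$ for split $\mathfrak p$. Substituting the values of $\nu_i$ gives
$$m^+_\mathfrak p+m^-_\mathfrak p=\alpha(\mathfrak p^n),\qquad m^+_\mathfrak p-m^-_\mathfrak p=\beta(\mathfrak p^n).\tag{3.4}$$

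If $\mathfrak p$ also divides $\mathfrak m$, then $\mathfrak p$ is inert and $n=1$. In that case translate $f$ by the $a$-th power of a uniformizer of the division algebra. This multiplies $J_\pi(f)$ by $q^{a/2}\lambda_\pi(\mathfrak p^a)$.

In every case $f$ is bi-invariant under $T^0$. Its support is represented by elements with $\operatorname{ord}\mathrm{nr}\,g=a$.

### 3.4 Orbital integrals and characters

**Lemma 3.5.** Let $g=x+yj$ with $y\ne0$ and $\operatorname{ord}\mathrm{nr}\,g=a$. Then $\int_Tf(t^{-1}gt)\,dt$ vanishes unless $e(g)\ge0$ and $x\in\mathfrak d^{-1}$. In that case it equals $\Phi_\mathfrak p(\theta,\mathfrak p^{e(g)},x\mathfrak d)$.

*Proof.* For nonsplit $K$ this is Lemma 3.1. When $K$ is ramified and $n\ge1$, the factor $\frac12$ cancels $\operatorname{vol}(T)$. When $K$ is ramified and $n=0$, the integral counts how many of the two maximal orders contain $g$.

For split $K$ we have $x=(g_{11},g_{22})$ and $e=e(g)=\operatorname{ord}(g_{12}g_{21})$. Conjugation by $T/T^0$ moves $(\operatorname{ord}g_{12},\operatorname{ord}g_{21})$ simply transitively through the integer pairs with sum $e$. Exactly $\max(e-i+1,0)$ pairs have $g_{12}\in\mathfrak o$ and $g_{21}\in\mathfrak p^i$, which gives $u_i$.

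For $f^{(2)}$, consider the $e+1$ nonnegative pairs. Of these, $e$ have $z_{12}=1$, $e$ have $z_{21}=1$, and $\max(e-1,0)$ have both. Finally $z_{11}+z_{22}=\rho$. ∎

**Lemma 3.6.** Let $n\ge1$, with $w=(-1)^n$ if $K$ is inert. Let $\mu^2=1$ and $\mu\circ\mathrm{nr}=\chi$ on $K^\times$. Then $\int_Gf\cdot(\mu\circ\mathrm{nr})=0$ unless $n=\max(1,2c(\mu))$. In that case the integral is $\mu(\mathfrak p^a)$ for unramified $K$ and $\frac12$ for ramified $K$.

*Proof.* If $K$ is unramified, its norm is surjective on units, so $\mu$ is unramified. The functions in the table then have integral $[n=1]$.

If $K$ is ramified, then $\mathrm{nr}\,R_1^\times=\mathfrak o^\times$, and $\mathrm{nr}\,R_i^\times=\mathrm{nr}(\mathcal O_K^\times)(1+\mathfrak p^{\lfloor i/2\rfloor})$ for $i\ge2$. So $\mu\circ\mathrm{nr}$ is trivial on $R_i^\times$ exactly when $i\ge\max(1,2c(\mu))$. ∎

### 3.5 The other places

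Let $r=\operatorname{ord}_\mathfrak p\mathfrak c\ge1$, and put $f=0$ if $w=-1$. If $w=1$, identify $B=\operatorname{End}_F(K)$. Let $x_i$ be the vertex of the tree given by the lattice $\mathfrak o+\mathfrak p^i\mathcal O_K$, and let $T^i$ be its stabilizer in $T$. Let $f$ be the characteristic function of the stabilizer of $x_r$ in $G$, divided by $\operatorname{vol}(T^r)$. Then $\int_Tf\chi=1$.

We compute $J_\pi(f)$ for unramified $\pi$. The vertices whose multiplier ring contains $\mathfrak o+\mathfrak p^{r-1}\mathcal O_K$ form a $T$-stable subtree, which contains $x_{r-1}$ but not its neighbour $x_r$. Hence
$$\operatorname{dist}(x_r,tx_r)=\operatorname{dist}(x_{r-1},tx_{r-1})+2\qquad(t\notin T^r).$$
Since $\chi$ is nontrivial on $T^{r-1}$, the nontrivial cosets of $T^{r-1}$ contribute zero to $I$. The spherical function at distance 2 is $((q+1)b_\mathfrak p^2-1)/q$. Using $L_\mathfrak p(s,\pi\times\chi)=1$, we get
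$$J_\pi(f)=1-\frac{(q+1)b_\mathfrak p^2-1}q=\frac{\zeta_\mathfrak p(2)L_\mathfrak p(\frac12,\pi\times\chi)}{L_\mathfrak p(1,\pi,\mathrm{Ad})}.$$
For ramified $\pi$ we have $J_\pi(f)=0$.

For $v\mid\infty$ we have $G_v=\mathrm{SO}(3)$. Let $\varphi_v$ be a unit $\chi_v$-eigenvector in the representation of dimension $k_v-1$, and put $f_v(g)=(k_v-1)\overline{\langle g\varphi_v,\varphi_v\rangle}$. By Schur orthogonality, $J(f_v)$ is $1$ on this representation and $0$ on all others. Also $\int_{T_v}f_v\chi_v=k_v-1$. If $\chi_v=1$, then
$$f_v(g)=(k_v-1)P_{k_v/2-1}(1-2\xi(g)),\qquad\text{where }\ \xi(x+yj)=\frac{\theta\,\mathrm{nr}\,y}{\mathrm{nr}(x+yj)}.\tag{3.5}$$
Indeed, $1-2\xi(g)$ is the cosine of the angle through which $g$ moves the axis of $T_v$. The function $\xi$ is defined and bi-invariant under $T$ at every place.

## 4. Proofs of Theorems 1 and 2

For each $B$ let $f=\prod_vf_v$. It is zero for all but finitely many $B$. Put
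$$\mathcal K_B(g,g')=\sum_{\gamma\in G(F)}f(g^{-1}\gamma g'),\qquad\mathcal I_\chi=\sum_B\iint_{[T]^2}\mathcal K_B(t_1,t_2)\chi(t_2/t_1)\,dt_1\,dt_2.$$
The quotients are compact and $f$ acts with finite rank, so all the expansions below are finite sums.

**Cuspidal terms.** A cuspidal $\pi$ on $G$ contributes $\sum_\varphi\mathcal P(\pi(f)\varphi)\overline{\mathcal P(\varphi)}$, which (W) expresses through the local quantities $J_{\pi_v}(f_v)$. By §3, only $\pi\in\mathcal F(\mathfrak N)$ contribute. By (TS), each such $\pi$ with nonzero central value is everywhere distinguished on exactly one $B$. The total is therefore
$$\frac{H|\mathfrak m|^{1/2}}{2V\,L^{\mathfrak N\mathfrak c}(1,\eta)}\,S_\chi(\mathfrak N,\mathfrak m).\tag{4.1}$$

**One-dimensional terms.** These come from the characters $\mu\circ\mathrm{nr}$ with $\mu^2=1$. Such a character contributes
$$\frac{H^2}V\,[\mu\circ\mathrm{nr}=\chi]\prod_v\int_{G_v}f_v\cdot(\mu_v\circ\mathrm{nr}).$$
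The infinite places force $\kappa=1$. The primes outside $\mathfrak N$ force $\mu$ to be unramified there, and give the factor $\mu(\mathfrak p^a)(1+q+\dots+q^a)$. Lemma 3.6 handles the primes dividing $\mathfrak N$.

Let $r$ be the number of ramified primes dividing $\mathfrak N$. Only their signs $w_\mathfrak p$ are free. By (2.1), the number of admissible algebras, multiplied by $2^{-r}$, is $\frac12(1+(-1)^d\eta(\mathfrak N))$. So the total is
$$\tfrac12H\,\mathrm{Eis}_\chi.\tag{4.2}$$

We now expand geometrically, according to the value of $\xi(\gamma)$.

**The orbit $\xi=0$.** This is $T(F)$. For each $B$ it contributes $H\int_{T(\mathbb A_F)}f\chi$. This is zero unless $w_\mathfrak p=1$ for all $\mathfrak p\nmid\mathfrak N$, and then it equals $H\kappa\,r_\chi(\mathfrak m)\prod_{\mathfrak p\mid\mathfrak N}m_\mathfrak p^{w_\mathfrak p}$. Detect condition (2.1) by $\frac12(1+(-1)^d\prod w_\mathfrak p)$ and sum over all signs. By (3.4), the total is
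$$\tfrac12H\kappa\,M(\mathfrak N)r_\chi(\mathfrak m).\tag{4.3}$$

*Proof of Theorem 2.* Suppose that $f(t_1^{-1}\gamma t_2)\ne0$ and $\xi=\xi(\gamma)\ne0$. At each prime, represent $t_1^{-1}\gamma t_2$ by an element $g$ with $\operatorname{ord}\mathrm{nr}\,g=\operatorname{ord}_\mathfrak p\mathfrak m$. Then $e(g)=\operatorname{ord}_\mathfrak p(\xi\mathfrak m\mathfrak D)$.

For $\mathfrak p\nmid\mathfrak c$, the supports in §3.3 give $e(g)\ge\operatorname{ord}_\mathfrak p\mathfrak N^\flat$. For $\mathfrak p\mid\mathfrak c$, the element $g$ lies in an order containing $\mathfrak c\omega$, so $e(g)\ge-2\operatorname{ord}_\mathfrak p\mathfrak c$ by (3.1). Hence $\xi\mathfrak m\mathfrak D\mathfrak c^2\subset\mathfrak N^\flat$.

Since $0<\xi_v\le1$ for all $v\mid\infty$, this gives $|\mathfrak N^\flat|\le|\mathfrak m\mathfrak D\mathfrak c^2|$, contrary to the hypothesis. So only $\xi=0$ contributes, and the sum of (4.1) and (4.2) equals (4.3). ∎

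*Proof of Theorem 1.* Now $\chi$ is a class character. It remains to evaluate the other orbits.

**The orbits $\xi\ne0,1$.** By Hilbert 90, the double coset of $x+yj$ with $xy\ne0$ is determined by
$$\frac{\xi}{1-\xi}=\theta\,\mathrm{nr}(y/x).$$
Its stabilizer in $T(F)^2$ is trivial. So, as $B$ varies, these double cosets correspond bijectively to the $\xi\in F$ with $0<\xi_v<1$ for all $v\mid\infty$. The algebra attached to $\xi$ has $\theta\equiv\xi(1-\xi)$ modulo norms.

Take the representative $\gamma=1+yj$, which has norm $(1-\xi)^{-1}$. Substituting $t_2=st_1$, its orbital integral becomes
$$\int_{T(\mathbb A_F)}\chi(s)\int_{T(\mathbb A_F)}f(t^{-1}\gamma st)\,dt\,ds.$$
On the support, $s$ can be scaled so that $\mathrm{nr}(\gamma s)$ generates $\mathfrak m$. This determines the fractional ideal $s\mathcal O_K$, and each such ideal has measure one.

The $K$-component of $\gamma s$ is $s$, and $e(\gamma s)=\operatorname{ord}_\mathfrak p(\xi\mathfrak m\mathfrak D)$. Put $\mathfrak a=s\mathfrak d$, so that $\mathrm{nr}\,\mathfrak a=(1-\xi)\mathfrak m\mathfrak D$. We have $\chi(\mathfrak d)=1$, because $\mathfrak d$ is a trace-zero element of $K$ times an ideal of $F$. By Lemma 3.5 and (3.5), these orbits contribute $\frac12H\kappa\,\mathrm{Reg}_\chi$ in total.

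**The orbits $\xi=1$.** For each $B$ this is $jT(F)$. Since $t^{-1}j=jt$ in $G$, it contributes
$$\int_{[T]}\chi^{-2}(t)\,dt\int_{T(\mathbb A_F)}f(js)\chi(s)\,ds.$$
The first factor is $H[\chi^2=1]$. Assume $\chi^2=1$, and scale $s$ so that $\mathrm{nr}\,s$ generates $\theta^{-1}\mathfrak m$. If this is impossible, the integrand vanishes.

Locally, the possible classes of $s$ in $K_\mathfrak p^\times/\mathcal O_{K,\mathfrak p}^\times$ are the classes $s_0t/\bar t$ for one fixed $s_0$. The character $\chi$ is constant on them. The map $t\mapsto s_0t/\bar t$ from $T_\mathfrak p/T^0_\mathfrak p$ onto these classes is bijective for unramified $\mathfrak p$ and two-to-one for ramified $\mathfrak p$. Since $js_0t/\bar t=t^{-1}js_0t$, Lemma 3.5 applies with $x=0$ and $e=\operatorname{ord}_\mathfrak p(\mathfrak m\mathfrak D)$.

At infinity, $P_{k_v/2-1}(-1)=(-1)^{k_v/2-1}$. So these orbits contribute $\frac12H\kappa\,\mathrm{Sing}_\chi$.

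Equating the two expansions of $\mathcal I_\chi$ and dividing by $H/2$ proves the theorem. ∎

The two expansions also agree for each $B$ separately. So the same computation evaluates averages with prescribed local root numbers, as in Martin's families.

## 5. Proof of Theorem 3

For class characters, $f$ does not depend on $\chi$, and the restriction of $\mathcal K_B$ to $[T]^2$ factors through $C\times C$. The same holds for the part of the kernel coming from $\gamma\notin T(F)$. By orthogonality on $C$, the contribution of this part to $\sum_\chi\mathcal I_\chi$ is
$$H\sum_B\int_{[T]}\sum_{\gamma\notin T(F)}f(t^{-1}\gamma t)\,dt.$$
This passage to the diagonal is the idea behind Martin's double average. We show that every term vanishes.

Suppose $f(t^{-1}\gamma t)\ne0$, and lift $\gamma$ to $B^\times$. The support of $f$ shows that $\mathrm{nr}(\gamma)\mathfrak o=\mathfrak m\mathfrak b^2$ and $\operatorname{tr}\gamma\in\mathfrak b$ for some fractional ideal $\mathfrak b$. Since $B$ is definite and $\gamma\notin F$, the element $\gamma$ defines a pair $(E,\Delta)\in\mathcal E(\mathfrak m)$.

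Take the prime $\mathfrak p$ supplied by the hypothesis. A scalar multiple $g$ of $t_\mathfrak p^{-1}\gamma t_\mathfrak p$, with norm generating $\mathfrak m_\mathfrak p$, lies in an order $R_i$. Here $i\ge1$, and $i\ge2$ if $\mathfrak p$ is ramified. Each of these orders satisfies $R_i=\mathcal O_{K,\mathfrak p}+\operatorname{rad}R_i$. Elements of the radical have trace and norm in $\mathfrak p$. So $g$ has the same characteristic polynomial modulo $\mathfrak p$ as some element of $\mathcal O_{K,\mathfrak p}$.

This polynomial is separable modulo $\mathfrak p$, since $\mathfrak p\nmid\Delta$. Hence $\mathfrak p$ is unramified in both $E$ and $K$, with the same splitting type. This contradicts $\eta_{E/F}(\mathfrak p)\ne\eta(\mathfrak p)$. Only (4.3) survives on the geometric side, and the theorem follows. ∎

## 6. Proof of Theorem 4

Implied constants depend only on $F$ and $\varepsilon$.

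**Step 1: bounding the terms of Theorem 1.** Let $(\mathfrak m,\mathfrak N)=1$. The table in §1.3 gives $|\Phi_\mathfrak p|\le e+1$ for $n=0$, and $|\Phi_\mathfrak p|\le9(e+1)q^{\min(e,n)}$ in general. Hence
$$\Phi(\theta,\mathfrak e,\mathfrak a)\ll|\mathfrak e\mathfrak N|^\varepsilon\,|\gcd(\mathfrak e,\mathfrak N)|.$$

A fractional ideal $\mathfrak b$ has at most $2^d/|\mathfrak b|$ points in $(0,1)^d$. Indeed, it has none if $|\mathfrak b|\ge1$, and a cube of side less than $|\mathfrak b|^{1/d}$ contains at most one point. Summing over the possible greatest common divisors gives
$$\sum_\xi|\gcd(\xi\mathfrak m\mathfrak D,\mathfrak N)|\le2^d\tau(\mathfrak N)|\mathfrak m\mathfrak D|.$$
The Legendre polynomials are bounded by 1, and there are $O(|\mathfrak m\mathfrak D|^\varepsilon)$ ideals $\mathfrak a$ for each $\xi$. So, up to factors $|\mathfrak m\mathfrak N\mathfrak D|^\varepsilon$,
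$$\mathrm{Reg}_\chi\ll|\mathfrak m\mathfrak D|/H,\qquad\mathrm{Sing}_\chi\ll|\gcd(\mathfrak N,\mathfrak D)|,\qquad\mathrm{Eis}_\chi\ll H|\mathfrak m|.$$
Using $H\asymp|\mathfrak D|^{1/2}L(1,\eta)$ and $L(1,\eta)\ll|\mathfrak D|^\varepsilon$, we obtain
$$S_\chi(\mathfrak N,\mathfrak m)=V\kappa L^{\mathfrak N}(1,\eta)M(\mathfrak N)\frac{r_\chi(\mathfrak m)}{|\mathfrak m|^{1/2}}+O\big(\kappa X|\mathfrak m|^{1/2}|\mathfrak m\mathfrak N\mathfrak D|^\varepsilon\big).\tag{6.1}$$

**Step 2: removing oldforms.** We expand the oldform weights in Hecke eigenvalues, following the idea of [ILS]. Let $\mathfrak p\mid\mathfrak M$ and let $\pi$ be unramified at $\mathfrak p$. By (2.2) and (3.3), $A_\mathfrak N(\pi,\chi)=h_\mathfrak p(\pi)A_{\mathfrak N/\mathfrak p}(\pi,\chi)$, where
$$h_\mathfrak p(\pi)=\Big(1-\frac{\eta(\mathfrak p)}q\Big)\frac{1+\eta(\mathfrak p)-b_\mathfrak pr_\chi(\mathfrak p)}{1-b_\mathfrak p^2}.$$
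The Euler factor of $\pi$ gives $(1\mp b_\mathfrak p)^{-1}=(1+q^{-1})\sum_{i\ge0}(\pm1)^i\lambda_\pi(\mathfrak p^i)q^{-i/2}$. Hence $h_\mathfrak p(\pi)=\sum_{i\ge0}c_\mathfrak p(i)\lambda_\pi(\mathfrak p^i)q^{-i/2}$, where
$$c_\mathfrak p(i)=\Big(1-\frac{\eta(\mathfrak p)}q\Big)\Big(1+\frac1q\Big)\cdot\begin{cases}1+\eta(\mathfrak p)&i\text{ even},\\-r_\chi(\mathfrak p)&i\text{ odd}.\end{cases}$$
Note that $|c_\mathfrak p(i)|\le2$. The set $\mathcal F(\mathfrak N/\mathfrak l)$ consists of the members of $\mathcal F(\mathfrak N)$ unramified at $\mathfrak l$. So inclusion–exclusion gives the exact formula
$$S^{\rm new}_\chi(\mathfrak N)=\sum_{\mathfrak l\mid\mathfrak M}\ \sum_{\mathfrak n\mid\mathfrak l^\infty}\ \prod_{\mathfrak p\mid\mathfrak l}\big(-c_\mathfrak p(\operatorname{ord}_\mathfrak p\mathfrak n)\big)\,\frac{S_\chi(\mathfrak N/\mathfrak l,\mathfrak n)}{|\mathfrak n|^{1/2}}.\tag{6.2}$$
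It converges absolutely by (R), and Theorem 1 evaluates every term.

**Step 3: the error term.** For fixed $\sigma>0$ we have $\sum_{\mathfrak n\mid\mathfrak N^\infty}\tau(\mathfrak n)|\mathfrak n|^{-\sigma}\ll_\sigma|\mathfrak N|^\varepsilon$. So only $O(|\mathfrak N\mathfrak D|^\varepsilon)$ terms of (6.2) have $|\mathfrak n|\le|\mathfrak N\mathfrak D|^4$. Inserting (6.1) in these terms costs $O(\kappa X|\mathfrak N\mathfrak D|^\varepsilon)$.

For the other terms, positivity, (R) and (6.1) give
$$|S_\chi(\mathfrak N/\mathfrak l,\mathfrak n)|\le\tau(\mathfrak n)S_\chi(\mathfrak N/\mathfrak l,\mathfrak o)\ll\tau(\mathfrak n)\,\kappa\,|\mathfrak N\mathfrak D|^{1+\varepsilon}.$$
Taking $\sigma=\frac14$ shows that they contribute $O(\kappa|\mathfrak N\mathfrak D|^\varepsilon)$. The same bound lets us extend the sum of main terms to all $\mathfrak n$.

**Step 4: the main term.** The completed sum factors over primes. We have $L^{\mathfrak N/\mathfrak p}(1,\eta)=L^{\mathfrak N}(1,\eta)/(1-\eta(\mathfrak p)/q)$. So the effect at each $\mathfrak p\mid\mathfrak M$ is to subtract from both $\alpha(\mathfrak p)$ and $\beta(\mathfrak p)$ the number
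$$t_\mathfrak p=\Big(1-\frac{\eta(\mathfrak p)}q\Big)^{-1}\sum_{i\ge0}c_\mathfrak p(i)r_\chi(\mathfrak p^i)q^{-i}.$$
For ramified $\mathfrak p$, this is $(1+q^{-1})\sum(-q)^{-i}=1$. For split $\mathfrak p$, put $r=r_\chi(\mathfrak p)$. From $\sum r_\chi(\mathfrak p^i)Y^i=(1-rY+Y^2)^{-1}$ we get
$$t_\mathfrak p=(1+q^{-1})\,\frac{2(1+q^{-2})-r^2q^{-1}}{(1+q^{-2})^2-r^2q^{-2}}.$$
In both cases $\alpha(\mathfrak p)-t_\mathfrak p=\alpha^*$ and $\beta(\mathfrak p)-t_\mathfrak p=\beta^*$. This proves the asymptotic formula.

**Step 5: vanishing and nonvanishing.** Consider the local ratios $\beta/\alpha$ occurring in $M^*$. They are $\pm1$ at unramified primes. At ramified primes they are $-1/(q^2-q-1)$ if $n=2$, and $0$ otherwise. Their product is therefore $\pm1$ or has absolute value at most $\frac15$. Hence either $M^*(\mathfrak N)=0$ or $M^*(\mathfrak N)\gg|\mathfrak N|^{1-\varepsilon}$.

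In the second case, Siegel's bound $L(1,\eta)\gg|\mathfrak D|^{-\varepsilon}$ shows that the main term dominates in the stated range.

In the first case, no ramified prime divides $\mathfrak M$. So $M(\mathfrak N)$ has the same local ratios and also vanishes. Each $m^w_\mathfrak p$ is positive unless the corresponding local test function is zero. By the computation of (4.3) with $\mathfrak m=\mathfrak o$, it follows that $f=0$ for every $B$. Then (4.1) gives $S_\chi(\mathfrak N,\mathfrak o)=0$. The central values are nonnegative and their weights are positive, so they all vanish. ∎

## 7. Checks

These hand computations are not used in the proofs. Take $F=\mathbb Q$, $m=1$ and $\chi=1$.

| $(N,D,k)$ | $M$ | Reg | Sing | Eis | $M+\mathrm{Reg}+\mathrm{Sing}-\mathrm{Eis}$ |
|---|---|---|---|---|---|
| $(11,-4,2)$ | 20 | 0 | 0 | 12 | 8 |
| $(11,-11,2)$ | 10 | 0 | 10 | 12 | 8 |
| $(27,-4,2)$ | 32 | −8 | 0 | 0 | 24 |
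| $(4,-4,2)$ | 2 | −4 | 2 | 0 | 0 |
| $(16,-4,2)$ | 6 | 0 | 0 | 6 | 0 |
| $(12,-7,2)$ | 4 | −4 | 0 | 0 | 0 |
| $(18,-8,2)$ | 5 | −4 | −1 | 0 | 0 |
| $(2,-3,4)$ | 2 | −2 | 0 | 0 | 0 |

The first three rows give $L(\frac12,f\times1)/(f,f)=4\pi^2/5$, $16\pi^2/(5\sqrt{11})$ and $4\pi^2/3$. These agree with [Ma, Examples 6.1 and 6.3]. The third row accounts for Martin's exceptional level 27. It also shows that $\mathfrak N^\flat$ cannot be replaced by $\mathfrak N$ in Theorem 2. In the last five rows there are no cusp forms, and the terms cancel as they must.

## References

* [B] D. Blasius, *Hilbert modular forms and the Ramanujan conjecture*, in Noncommutative Geometry and Number Theory, Vieweg, 2006.
* [CST] L. Cai, J. Shu, Y. Tian, *Explicit Gross–Zagier and Waldspurger formulae*, Algebra Number Theory 8 (2014).
* [FMP] D. File, K. Martin, A. Pitale, *Test vectors and central L-values for GL(2)*, Algebra Number Theory 11 (2017).
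* [FW] B. Feigon, D. Whitehouse, *Averages of central L-values of Hilbert modular forms with an application to subconvexity*, Duke Math. J. 149 (2009).
* [G] B. Gross, *Local orders, root numbers, and modular curves*, Amer. J. Math. 110 (1988).
* [ILS] H. Iwaniec, W. Luo, P. Sarnak, *Low lying zeros of families of L-functions*, Publ. Math. IHÉS 91 (2000).
* [Ma] K. Martin, *Exact double averages of twisted L-values*, arXiv:2006.04914.
* [MR] P. Michel, D. Ramakrishnan, *Consequences of the Gross–Zagier formulae: stability of average L-values, subconvexity, and non-vanishing mod p*, in Number Theory, Analysis and Geometry, Springer, 2012.
* [N1] P. Nelson, *Stable averages of central values of Rankin–Selberg L-functions: some new variants*, arXiv:1202.6313.
* [N2] P. Nelson, *Analytic isolation of newforms of given level*, Arch. Math. 108 (2017).
* [Pi] Q. Pi, *Central values of twisted base change L-functions associated to Hilbert modular forms*, Pacific J. Math. 304 (2020).
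* [Sa] H. Saito, *On Tunnell's formula for characters of GL(2)*, Compositio Math. 85 (1993).
* [ST] S. Sugiyama, M. Tsuzuki, *Existence of Hilbert cusp forms with non-vanishing L-values*, arXiv:1406.2902.
* [T] J. Tunnell, *Local ε-factors and characters of GL(2)*, Amer. J. Math. 105 (1983).
* [W] J.-L. Waldspurger, *Sur les valeurs de certaines fonctions L automorphes en leur centre de symétrie*, Compositio Math. 54 (1985).
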